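\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsthm, amsmath, physics, mathtools, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Local characterization of multimode Husimi functions:\\ automatic analyticity and optimal convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every bosonic state defines a probability density on phase space, its Husimi function, but most densities do not arise in this way. Van Herstraeten and Chabaud recently identified the single-mode Husimi functions by an infinite sequence of local differential inequalities, under the global hypothesis that the candidate extends to an entire function of two complex variables.
Here we remove both this hypothesis and the restriction to one mode. For any number of modes, a smooth normalized function is a Husimi function if and only if one sequence of determinants of its derivatives is nonnegative. The determinants are built from a harmonic Hamiltonian, and they terminate at the rank of the state. We find exactly which frequencies can be used, and show that no finite degree of smoothness would suffice.
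We also determine what finitely many inequalities certify. A single-mode density that passes the first $N$ is within total variation distance $3/(2N+1)$ of a Husimi function, with no assumption on its energy, and it can be at distance at least $1/(50N)$ from all of them. The rate $1/N$ is likewise optimal for a matrix form of the conditions in any fixed number of modes.
\end{abstract}

\maketitle

\emph{Introduction.---}A classical statistical state can be any probability distribution on phase space. A quantum state also determines such a distribution, the Husimi function $Q$, which gives the statistics of heterodyne detection and fixes the state uniquely~\cite{Husimi,CG2}. The positivity of the density operator, however, constrains $Q$ far beyond pointwise nonnegativity.

The traditional descriptions of these constraints are nonlocal. The Kastler--Loupias--Miracle-Sol\'e conditions test the Fourier transform of the distribution on arbitrary finite sets of points~\cite{Kastler,Loupias,Narcowich}. Later criteria use phase-space lattices~\cite{Cordero} or all principal minors of a reconstructed Fock matrix~\cite{Nha}.

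A differential description was recently found by Van Herstraeten and Chabaud~\cite{VHC}. For one mode, the derivatives of $Q$ at a point give the Fock matrix of the displaced operator~\cite{Wunsche}. They consider its leading minors $\mathcal M_n[Q]$, and prove that a real normalized $Q$ is a Husimi function if and only if all these minors are nonnegative and
\begin{align}
Q(\alpha)=e^{-|\alpha|^2}K(\alpha^*,\alpha),\quad K\text{ entire on }\mathbb C^2
\label{eq:entire}
\end{align}
\cite[Theorem~3]{VHC}. To our knowledge, this is the strongest local criterion available. Its counterpart in complex geometry, Calabi's criterion, also starts from an analytic function~\cite{Calabi,LoiZedda}.

Three questions remain. First, hypothesis~\eqref{eq:entire} is global: it says that the derivatives at one point determine $Q$ everywhere, and it supplies the operator whose positivity the minors then test. Can it be dropped? Second, is there a complete sequence of minors for several modes? Third, only finitely many inequalities can ever be checked. What do they guarantee?

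In this work, we answer all three. We introduce the Krylov minors $\mathcal K_n[Q]$ of a function of $m$ modes (Definition~\ref{def:krylov}). For the Husimi function of an operator $\hat O$, they equal
\begin{align}
\mathcal K_n(\alpha)=\det\!\left[\bra{\alpha}\hat H^i\hat O\hat H^j\ket{\alpha}\right]_{0\le i,j<n},
\label{eq:krylov-op}
\end{align}
where $\hat H$ is a harmonic Hamiltonian with positive incommensurate frequencies. Our main result (Theorem~\ref{th:main}) is that a smooth normalized function is a Husimi function exactly when all its Krylov minors are nonnegative. For $m=1$ the inequalities are those of Ref.~\cite{VHC}, so Eq.~\eqref{eq:entire} becomes a conclusion. The assumptions on smoothness and frequencies are sharp (Theorem~\ref{th:sharp}). Finally, truncating the hierarchy of Ref.~\cite{VHC} at order $N$ leaves a worst-case error of order exactly $1/N$, and the same holds for its multimode matrix form (Theorem~\ref{th:rate}).

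Several ideas behind the proofs have precedents. That sign conditions on derivatives can force analyticity goes back to Bernstein~\cite{Bernstein,Widder}. Calabi showed that smooth solutions of a finite Toda system in the plane come from holomorphic curves (see Ref.~\cite{Eremenko}), which is close to our single-mode, finite-rank case. The passage from complex curves to the whole space is modeled on Forelli's theorem~\cite{Forelli} and its extension by Kim, Poletsky, and Schmalz~\cite{KPS}. Those theorems concern linear equations along the curves, whereas we have only nonlinear inequalities. Our upper bound on the truncation error follows the strategy of adding a little noise to a feasible point, used for separability and sum-of-squares hierarchies~\cite{NOP,FangFawzi}.

\medskip
\emph{Algebraic construction.---}We consider $m$ modes with annihilation operators $\hat a_j$, Fock states $\ket\mu$ for $\mu\in\mathbb N^m$, displacement operators $\hat D(\alpha)$ for $\alpha\in\mathbb C^m$, and coherent states $\ket\alpha=\hat D(\alpha)\ket0$. We use multi-index notation, with $|\mu|=\sum_j\mu_j$. The Husimi function of $\hat O$ is $Q_{\hat O}(\alpha)=\bra\alpha\hat O\ket\alpha$. Integrals, convolutions, and $L^1$ norms refer to the measure $\mathrm d\alpha\coloneqq\mathrm d^{2m}\alpha/\pi^m$, and smooth means $C^\infty$.

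Any smooth function $Q$ has a local Fock matrix
\begin{align}
B_{\mu\nu}(\alpha)\coloneqq\frac{1}{\sqrt{\mu!\nu!}}\,
\partial_{z^*}^\mu\partial_z^\nu\!\left[e^{|z|^2}Q(\alpha+z)\right]_{z=0},
\label{eq:B}
\end{align}
and we write $B_N$ for its block with $|\mu|,|\nu|<N$. If $Q=Q_{\hat O}$ with $\hat O$ bounded, then $B_{\mu\nu}(\alpha)=\bra\mu\hat D^\dagger(\alpha)\hat O\hat D(\alpha)\ket\nu$. For $m=1$, the minors of Ref.~\cite{VHC} are $\mathcal M_n[Q]=\det B_n$.

For two modes, the leading minors of this matrix are no longer a complete test. Order the basis by photon number, starting with $\ket{00},\ket{01}$, and take $\hat O=\hat A\otimes\ketbra{0}{0}$. The first two rows are linearly dependent at every $\alpha$, so all leading minors beyond the first vanish. Thus any $\hat A$ with $Q_{\hat A}\ge0$ passes, including the nonpositive $\hat A=\ketbra{0}{0}-2\ketbra{1}{1}+2\ketbra{2}{2}$.

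We therefore replace the displaced Fock states by the Krylov vectors $\hat H^j\ket\alpha$, where $\hat H=\sum_j\omega_j\hat a_j^\dagger\hat a_j$. In phase space, $\hat H$ is represented by the commuting vector fields
\begin{align}
X=\sum_{j=1}^m\omega_j\alpha_j\partial_{\alpha_j},\qquad
\bar X=\sum_{j=1}^m\omega_j\alpha_j^*\partial_{\alpha_j^*}.
\end{align}

\begin{definition}[Krylov minors]
\label{def:krylov}
Let $\omega\in\mathbb R^m$, let $Q:\mathbb C^m\to\mathbb R$ be smooth, and set $F\coloneqq e^{|\alpha|^2}Q$. For $n\geq1$, define
\begin{align}
T_n&\coloneqq\left[\bar X^iX^jF\right]_{0\le i,j<n},\\
\mathcal K_n[Q]&\coloneqq e^{-n|\alpha|^2}\det T_n,
\end{align}
and let $\mathcal K_0\coloneqq1$. We call $\omega$ admissible if its entries are positive and linearly independent over $\mathbb Q$.
\end{definition}

For admissible $\omega$, the energies $E_\mu=\omega\cdot\mu$ are distinct, and only finitely many lie below any bound. The logarithms of the first $m$ primes are an example.

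The vector $\lVert\alpha\rangle=e^{|\alpha|^2/2}\ket\alpha$ is entire in $\alpha$ and satisfies $X^j\lVert\alpha\rangle=\hat H^j\lVert\alpha\rangle$, which gives Eq.~\eqref{eq:krylov-op}. For one mode with $\omega=1$, we show in Appendix~\ref{app:minors} that
\begin{align}
\mathcal K_n[Q]=\Big(\prod_{k=0}^{n-1}k!\Big)\,|\alpha|^{n(n-1)}\,\mathcal M_n[Q].
\label{eq:KM}
\end{align}
By continuity, $\mathcal K_n\ge0$ on $\mathbb C$ is then equivalent to $\mathcal M_n\ge0$ on $\mathbb C$. For every $m$, the minors obey
\begin{align}
\mathcal K_{n+1}\mathcal K_{n-1}
=\mathcal K_nX\bar X\mathcal K_n-|X\mathcal K_n|^2+nv\,\mathcal K_n^2,
\label{eq:rec}
\end{align}
with $\mathcal K_1=Q$ and $v=\sum_j\omega_j^2|\alpha_j|^2$. Like the recurrence of Ref.~\cite{VHC}, this is a form of the Toda identity for Wronskians~\cite{Ma}. Toda equations are also known to govern Krylov bases~\cite{Dymarsky}.

Nonnegative leading minors do not in general make a matrix positive semidefinite. Ref.~\cite{VHC} overcomes this by analyticity, which keeps the zero sets of the minors small. Our first lemma shows that the inequalities do so by themselves.

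\begin{lemma}[Leading minors suffice]
\label{lem:leading}
Let $G:\mathbb C\to\mathbb R$ be smooth, and set $W_n=[\partial_{t^*}^i\partial_t^jG]_{0\le i,j<n}$ and $\tau_n=\det W_n$. If $\tau_1,\dots,\tau_N\ge0$ on $\mathbb C$, then $W_N\succeq0$ on $\mathbb C$. If in addition $\tau_N\equiv0$, then $W_n\succeq0$ and $\operatorname{rank}W_n<N$ on $\mathbb C$ for every $n$.
\end{lemma}

The reason, detailed in Appendix~\ref{app:minors}, is that the Toda identity makes $\ln\tau_n$ subharmonic for $n<N$. We apply the lemma to
\begin{align}
G(t)=F(e^{\omega_1t}\alpha_1,\dots,e^{\omega_mt}\alpha_m),
\label{eq:orbit}
\end{align}
for which $W_n$ is $T_n$ evaluated along the complex orbit of $\alpha$. Hence $\mathcal K_1,\dots,\mathcal K_n\ge0$ on $\mathbb C^m$ implies $T_n\succeq0$ on $\mathbb C^m$.

At each point, $T_n$ probes only one complex direction. The others are recovered by following an orbit into the origin, where different energies decay at different rates. Let
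\begin{align}
c_{\mu\nu}\coloneqq\frac{\partial_{\alpha^*}^\mu\partial_\alpha^\nu F(0)}{\mu!\,\nu!}=\frac{B_{\mu\nu}(0)}{\sqrt{\mu!\nu!}}
\end{align}
be the Taylor coefficients of $F$.

\begin{lemma}[Recovery of the Fock matrix]
\label{lem:limit}
Let $\omega$ be admissible, and let $S_n$ be the set of the $n$ multi-indices of lowest energy. For $\mu\in S_n$, let $\ell_\mu$ be the polynomial of degree less than $n$ with $\ell_\mu(E_\nu)=\delta_{\mu\nu}$ for all $\nu\in S_n$. Set $\alpha_\epsilon=(\epsilon^{\omega_1},\dots,\epsilon^{\omega_m})$. Then, for smooth $F$ and $\mu,\nu\in S_n$,
\begin{align}
c_{\mu\nu}=\lim_{\epsilon\to0^+}\epsilon^{-E_\mu-E_\nu}\big[\ell_\mu(\bar X)\ell_\nu(X)F\big](\alpha_\epsilon).
\label{eq:limit}
\end{align}
In particular, if $T_n$ is everywhere positive semidefinite, or everywhere of rank at most $r$, then so is $[c_{\mu\nu}]_{\mu,\nu\in S_n}$.
\end{lemma}

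The proof is in Appendix~\ref{app:limit}.

\medskip
\emph{Differential characterization.---}The two lemmas attach a positive matrix to the formal Taylor series of $F$. Our main result says that this series must converge to $F$.

\begin{theorem}[Local characterization of Husimi functions]
\label{th:main}
Let $m\ge1$ and fix any admissible $\omega$. A function $Q:\mathbb C^m\to\mathbb R$ equals $Q_{\hat\rho}$ for some density operator $\hat\rho$ if and only if it is
\begin{enumerate}
\item[$\mathrm{(i)}$] \emph{Smooth:} $Q\in C^\infty(\mathbb C^m)$;
\item[$\mathrm{(ii)}$] \emph{Normalized:} $\int Q\,\mathrm d\alpha=1$;
\item[$\mathrm{(iii)}$] \emph{Krylov-positive:} $\mathcal K_n[Q]\ge0$ on $\mathbb C^m$ for all $n\geq1$.
\end{enumerate}
Moreover, $Q$ is the Husimi function of a state of rank at most $r$ if and only if $\mathrm{(i)}$ and $\mathrm{(ii)}$ hold, $\mathcal K_1,\dots,\mathcal K_r\ge0$, and $\mathcal K_{r+1}\equiv0$.
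\end{theorem}

Here is the idea of the proof, which occupies Appendix~\ref{app:main}. Average $F$ over the phases of the modes and restrict it to a real orbit. The resulting function $h(x)$ has an asymptotic expansion $\sum_\nu w_\nu e^{E_\nu x}$ as $x\to-\infty$, with $w_\nu\ge0$. Positivity of the matrices $T_n$ traps the remainder after energy $L$ between $0$ and $h'(x)/L$, so the expansion converges to $h$. The Cauchy--Schwarz inequality then carries this over to every other Fourier component of $F$ in the phases.

Apart from normalization, every condition in Theorem~\ref{th:main} is local. For $m=1$, it strengthens Theorem~3 of Ref.~\cite{VHC} by replacing Eq.~\eqref{eq:entire} with smoothness. For $r=1$, it says that a smooth probability density in any number of modes describes a pure state exactly when it solves the single equation $QX\bar XQ-|XQ|^2+vQ^2=0$.

\begin{theorem}[Sharpness of the hypotheses]
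\label{th:sharp}
$\mathrm{(a)}$ For every $\omega$ and every finite $k$, there is a normalized $Q\in C^k$ that is not the Husimi function of a state, although all $\bar X^iX^jF$ exist and are continuous and all $\mathcal K_n[Q]$ are nonnegative.
$\mathrm{(b)}$ For $\omega\in\mathbb R^m$, conditions $\mathrm{(i)}$--$\mathrm{(iii)}$ characterize the Husimi functions of states if and only if $\omega$ or $-\omega$ is admissible.
\end{theorem}

The counterexamples are given in Appendix~\ref{app:sharp}. Part (a) uses
\begin{align}
Q_s(\alpha)=\frac{|\alpha_1|^{2s}e^{-|\alpha|^2}}{\Gamma(s+1)},
\label{eq:Qs}
\end{align}
which imitates a Fock state with a noninteger number $s$ of photons.

\medskip
\emph{Quantitative characterization.---}We now ask how far from physical a function can be when it passes finitely many tests.

\begin{definition}[Truncation error]
Let $\mathcal C_N$ be the set of smooth normalized $Q:\mathbb C^m\to\mathbb R$ with $B_N(\alpha)\succeq0$ for all $\alpha$. The error at order $N$ is
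\begin{align}
\varepsilon_N\coloneqq\sup_{Q\in\mathcal C_N}\,\inf_{\hat\rho}\,\tfrac12\lVert Q-Q_{\hat\rho}\rVert_1,
\end{align}
where $\hat\rho$ ranges over all density operators.
\end{definition}

For one mode, Lemma~\ref{lem:leading} shows that $B_N\succeq0$ on $\mathbb C$ is equivalent to $\mathcal M_1,\dots,\mathcal M_N\ge0$ on $\mathbb C$ (Appendix~\ref{app:minors}). Thus $\mathcal C_N$ is exactly the $N$th truncation of the hierarchy of Ref.~\cite{VHC}, and these nonlinear inequalities define a convex set. For several modes, scalar minors still certify membership. If $S_n$ contains all $\mu$ with $|\mu|<N$, and $\mathcal K_1,\dots,\mathcal K_n$ are nonnegative for every translate of $Q$, then Lemmas~\ref{lem:leading} and~\ref{lem:limit} give $B_N\succeq0$ everywhere.

\begin{theorem}[Optimal convergence rate]
\label{th:rate}
For all $m\ge1$ and $N\ge1$,
\begin{align}
\frac1{50N}\le\varepsilon_N\le\frac{m(m+2)}{2N+m}.
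\label{eq:rate}
\end{align}
The lower bound persists if $Q$ is also required to extend to an entire function of $(\alpha^*,\alpha)$.
\end{theorem}

The upper bound, proved in Appendix~\ref{app:upper}, is constructive. Let $\hat B_N(\alpha)=\sum_{|\mu|,|\nu|<N}B_{\mu\nu}(\alpha)\ketbra{\mu}{\nu}$. We glue these positive operators into the state
\begin{align}
\hat\rho_N=\frac1{\operatorname{Tr}\hat\Lambda^2}\int\mathrm d\alpha\,
\hat D(\alpha)\hat\Lambda\hat B_N(\alpha)\hat\Lambda\hat D^\dagger(\alpha),
\label{eq:glue}
\end{align}
using the filter $\hat\Lambda=\sum_{|\mu|<N}(N-|\mu|)\ketbra{\mu}{\mu}$. The Husimi function of $\hat\rho_N$ is $Q$ blurred by an isotropic random displacement of mean square $m(m+2)/(2N+m)$. Since $B_2\succeq0$ bounds the Laplacian of $Q$ in $L^1$, this blurring changes $Q$ only slightly.

The lower bound, proved in Appendix~\ref{app:lower}, uses $Q_s$ with $s=N-\frac12$. It passes the tests of order $N$, but it is more concentrated in $|\alpha_1|^2$ than integer photon numbers allow.

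\medskip
\emph{Conclusion.---}We have shown that, for any number of modes, one sequence of local inequalities selects the Husimi functions among all smooth probability densities. Analyticity and the existence of an underlying operator follow from the inequalities.

Finitely many conditions already have an operational meaning: every density in $\mathcal C_N$ is reproduced by heterodyne detection of an explicit state, up to an error $O(1/N)$ that does not depend on the energy. This order cannot be improved. The bound concerns measurement statistics, and we make no claim about trace distance. The best constant in Eq.~\eqref{eq:rate}, and its growth with $m$, remain open.

\medskip
\emph{AI disclosure.---}This manuscript and its proofs were produced by an AI system. No numerical computation was used.

\begin{thebibliography}{99}
\bibitem{Husimi} K. Husimi, Proc. Phys.-Math. Soc. Jpn. \textbf{22}, 264 (1940).
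\bibitem{CG2} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1882 (1969).
\bibitem{Kastler} D. Kastler, Commun. Math. Phys. \textbf{1}, 14 (1965).
\bibitem{Loupias} G. Loupias and S. Miracle-Sol\'e, Commun. Math. Phys. \textbf{2}, 31 (1966).
\bibitem{Narcowich} F. J. Narcowich and R. F. O'Connell, Phys. Rev. A \textbf{34}, 1 (1986).
\bibitem{Cordero} E. Cordero, M. de Gosson, and F. Nicola, Adv. Theor. Math. Phys. \textbf{23}, 2061 (2019).
\bibitem{Nha} H. Nha, Phys. Rev. A \textbf{78}, 012103 (2008).
\bibitem{VHC} Z. Van Herstraeten and U. Chabaud, Differential hierarchy of the Husimi representation, arXiv:2609.29388 (2026).
\bibitem{Wunsche} A. W\"unsche, Quantum Opt. \textbf{3}, 359 (1991).
\bibitem{Calabi} E. Calabi, Isometric imbedding of complex manifolds, Ann. Math. \textbf{58}, 1 (1953).
\bibitem{LoiZedda} A. Loi and M. Zedda, K\"ahler immersions of K\"ahler manifolds into complex space forms, arXiv:1712.04298.
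\bibitem{Bernstein} S. Bernstein, Sur les fonctions absolument monotones, Acta Math. \textbf{52}, 1 (1929).
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform} (Princeton University Press, 1941).
\bibitem{Eremenko} A. Eremenko, A Toda lattice in dimension 2 and Nevanlinna theory, arXiv:math/0411151.
\bibitem{Forelli} F. Forelli, Pluriharmonicity in terms of harmonic slices, Math. Scand. \textbf{41}, 358 (1977).
\bibitem{KPS} K.-T. Kim, E. Poletsky, and G. Schmalz, Functions holomorphic along holomorphic vector fields, J. Geom. Anal. \textbf{19}, 655 (2009), arXiv:0811.1093.
\bibitem{NOP} M. Navascu\'es, M. Owari, and M. B. Plenio, The power of symmetric extensions for entanglement detection, Phys. Rev. A \textbf{80}, 052306 (2009), arXiv:0906.2731.
\bibitem{FangFawzi} K. Fang and H. Fawzi, The sum-of-squares hierarchy on the sphere and applications in quantum information theory, Math. Program. \textbf{190}, 331 (2021).
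\bibitem{Ma} W.-X. Ma, Phys. Lett. A \textbf{375}, 3931 (2011).
\bibitem{Dymarsky} A. Dymarsky and A. Gorsky, Quantum chaos as delocalization in Krylov space, Phys. Rev. B \textbf{102}, 085137 (2020).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~2.5.
\bibitem{Werner} R. Werner, Quantum harmonic analysis on phase space, J. Math. Phys. \textbf{25}, 1404 (1984).
\bibitem{CG1} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1857 (1969).
\end{thebibliography}

\newpage
\appendix
\setcounter{secnumdepth}{1}

\begin{center}
{\Large Appendix}
\end{center}

\section{Leading minors of smooth functions}
\label{app:minors}

This appendix establishes the recurrence~\eqref{eq:rec}, Lemma~\ref{lem:leading}, and the link with the minors of Ref.~\cite{VHC}. We write $\partial=\partial_t$, $\bar\partial=\partial_{t^*}$, and $\tau_0=1$. The matrices $W_n$ are Hermitian because $G$ is real.

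When $\tau_n$ is differentiated column by column, only the last column contributes. Hence $\partial\tau_n$ is obtained by raising the last column index from $n-1$ to $n$. Likewise, $\bar\partial$ raises the last row index. The Desnanot--Jacobi identity for the last two rows and columns of $W_{n+1}$ therefore reads~\cite{Ma}
\begin{align}
\tau_n\,\partial\bar\partial\tau_n-|\partial\tau_n|^2=\tau_{n+1}\tau_{n-1}.
\label{eq:toda}
\end{align}
For the function~\eqref{eq:orbit}, $\partial$ and $\bar\partial$ act as $X$ and $\bar X$. Substituting $\det T_n=e^{n|\alpha|^2}\mathcal K_n$ and using $X\bar X|\alpha|^2=v$ gives Eq.~\eqref{eq:rec}.

\begin{proof}[Proof of Lemma~\ref{lem:leading}]
Let $1\le n<N$. The function $\ln\tau_n$ is continuous with values in $[-\infty,\infty)$. Where $\tau_n>0$, Eq.~\eqref{eq:toda} gives $\partial\bar\partial\ln\tau_n\ge0$. Where $\tau_n=0$, the local submean inequality is trivial. Thus $\ln\tau_n$ is subharmonic on $\mathbb C$, and so it is either identically $-\infty$ or locally integrable~\cite{Ransford}. Consequently, either $\tau_n\equiv0$, or $\tau_n>0$ on a dense open set.

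Suppose first that none of $\tau_1,\dots,\tau_N$ vanishes identically. On a dense open set, $\tau_1,\dots,\tau_{N-1}>0$. There $W_{N-1}\succ0$ by Sylvester's criterion, and its Schur complement in $W_N$ is $\tau_N/\tau_{N-1}\ge0$. Hence $W_N\succeq0$ on that set, and everywhere by continuity.

Otherwise, let $r+1\le N$ be the first index with $\tau_{r+1}\equiv0$. We show that every $W_n$ is positive semidefinite of rank at most $r$, which proves the remaining claims. If $r=0$, then $G=0$. If $r\ge1$, then $W_r\succ0$ on a dense open set $U$. On $U$ there are unique smooth functions $f_0,\dots,f_{r-1}$ with
\begin{align}
\bar\partial^i\partial^rG=\sum_{j<r}f_j\,\bar\partial^i\partial^jG
\label{eq:columns}
\end{align}
for $0\le i<r$. The Schur complement $\tau_{r+1}/\tau_r$ vanishes, so Eq.~\eqref{eq:columns} also holds for $i=r$. Applying $\bar\partial$ to equation $i$ and subtracting equation $i+1$ gives
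\begin{align}
\sum_{j<r}(\bar\partial f_j)\,\bar\partial^i\partial^jG=0,\qquad0\le i<r.
\end{align}
Since $W_r$ is invertible, the $f_j$ are holomorphic.

Now apply $\partial$ repeatedly to equation $i=0$. By induction, every $\partial^kG$ is a combination of $G,\dots,\partial^{r-1}G$ with holomorphic coefficients. These coefficients commute with $\bar\partial^i$, so every column of $W_n$, $n\ge r$, is a combination of the first $r$. On $U$, the matrix $W_n$ thus has rank $r$ and a positive definite leading block of order $r$. The Schur complement of this block is zero, so $W_n\succeq0$. Positivity and the bound $\operatorname{rank}W_n\le r$ extend to $\mathbb C$ by continuity.
\end{proof}

Finally, let $m=1$, $\omega=1$, and $G=F$. We have
\begin{align}
e^{|z|^2}Q(\alpha+z)=e^{-|\alpha|^2}\big|e^{-\alpha^*z}\big|^2F(\alpha+z).
\end{align}
By the Leibniz rule, $B_n=e^{-|\alpha|^2}V^\dagger W_nV$, where $V$ is triangular with diagonal entries $1/\sqrt{k!}$, $0\le k<n$. Lemma~\ref{lem:leading} then shows that $\mathcal M_1,\dots,\mathcal M_N\ge0$ on $\mathbb C$ if and only if $B_N\succeq0$ on $\mathbb C$. Similarly, $X^k$ equals $\alpha^k\partial_\alpha^k$ plus lower-order terms with holomorphic coefficients. Hence $\det T_n=|\alpha|^{n(n-1)}\tau_n$, and Eq.~\eqref{eq:KM} follows.

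\section{Recovery of the Fock matrix}
\label{app:limit}

This appendix proves Lemma~\ref{lem:limit}. For an integer $d\ge0$, write
\begin{align}
F=\sum_{|\mu|+|\nu|\le d}c_{\mu\nu}\,\alpha^{*\mu}\alpha^\nu+F_d.
\label{eq:taylor}
\end{align}
All derivatives of $F_d$ of order at most $d$ vanish at the origin. The fields $X$ and $\bar X$ preserve this property because their coefficients are linear. Hence, for all $i,j$,
\begin{align}
\bar X^iX^jF_d=O(|\alpha|^{d+1})\qquad(\alpha\to0).
\label{eq:flat}
\end{align}
The monomial $\alpha^{*\mu}\alpha^\nu$ is an eigenfunction of $\bar X$ and $X$, with eigenvalues $E_\mu$ and $E_\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $\omega_{\min}=\min_j\omega_j$, and choose $d$ with $(d+1)\omega_{\min}>E_\mu+E_\nu$. This also ensures $|\mu|+|\nu|\le d$. Since $|\alpha_\epsilon|=O(\epsilon^{\omega_{\min}})$, Eq.~\eqref{eq:flat} shows that $F_d$ does not contribute to the limit~\eqref{eq:limit}. The term $(\mu',\nu')$ of the Taylor polynomial contributes
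\begin{align}
c_{\mu'\nu'}\big[\ell_\mu(E_{\mu'})\epsilon^{E_{\mu'}-E_\mu}\big]\big[\ell_\nu(E_{\nu'})\epsilon^{E_{\nu'}-E_\nu}\big].
\end{align}
If $\mu'\in S_n$, the first bracket equals $\delta_{\mu\mu'}$. If $\mu'\notin S_n$, then $E_{\mu'}>E_\mu$ and the bracket tends to zero. The second bracket behaves in the same way, which proves Eq.~\eqref{eq:limit}.

Before the limit is taken, the right-hand side of Eq.~\eqref{eq:limit} is the $(\mu,\nu)$ entry of $A_\epsilon^{\mathsf T}T_n(\alpha_\epsilon)A_\epsilon$. Here $A_\epsilon$ is the real matrix whose column $\nu$ lists the coefficients of $\epsilon^{-E_\nu}\ell_\nu$. Positivity and upper bounds on the rank survive both congruence and limits.
\end{proof}

\section{Local characterization of Husimi functions}
\label{app:main}

This appendix proves Theorem~\ref{th:main}. The main work lies in the following lemma, which does not use normalization.

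\begin{lemma}[Automatic analyticity]
\label{lem:analytic}
Let $\omega$ be admissible, and let $F:\mathbb C^m\to\mathbb R$ be smooth with $T_n\succeq0$ on $\mathbb C^m$ for all $n$. Then
\begin{align}
F(\alpha)=\sum_{\mu,\nu}c_{\mu\nu}\,\alpha^{*\mu}\alpha^\nu
\label{eq:series}
\end{align}
for every $\alpha\in\mathbb C^m$, with absolute convergence.
\end{lemma}

\begin{proof}
For a polynomial $p$, let $\bar p$ have the conjugate coefficients. By hypothesis, the form $(q,p)\mapsto\bar q(\bar X)p(X)F$ is positive semidefinite at every point. Therefore
\begin{gather}
\bar p(\bar X)p(X)F\ge0,\label{eq:pos}\\
|p(X)F|^2\le F\cdot\bar p(\bar X)p(X)F.\label{eq:cs}
\end{gather}
By Lemma~\ref{lem:limit}, every finite principal block of $[c_{\mu\nu}]$ is positive semidefinite.

\emph{Step 1: Fourier components.} Fix $\alpha\in\mathbb C^m$. For $x\in\mathbb R$ and $\theta\in[0,2\pi]^m$, let $\alpha(x,\theta)$ have components $e^{\omega_jx/2+i\theta_j}\alpha_j$. For $k\in\mathbb Z^m$ and smooth $f$, set $E_k=\omega\cdot k$ and
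\begin{align}
(\mathcal A_kf)(x)\coloneqq e^{E_kx/2}\!\int\!\frac{\mathrm d^m\theta}{(2\pi)^m}\,e^{-ik\cdot\theta}f(\alpha(x,\theta)).
\end{align}
By the chain rule, $X$ and $\bar X$ act on $f(\alpha(x,\theta))$ as $\partial_x-\frac i2\omega\cdot\nabla_\theta$ and $\partial_x+\frac i2\omega\cdot\nabla_\theta$. Integration by parts in $\theta$ gives
\begin{align}
\mathcal A_kX=\partial_x\mathcal A_k,\qquad\mathcal A_0\bar X=\partial_x\mathcal A_0.
\label{eq:intertwine}
\end{align}

Let $u_k=\mathcal A_kF$. Put $a_{k,\nu}=c_{\nu-k,\nu}\,\alpha^{*(\nu-k)}\alpha^\nu$ if $\nu-k\in\mathbb N^m$, and $a_{k,\nu}=0$ otherwise. We claim that, for all $n\geq0$ and $L\ge0$,
\begin{align}
\partial_x^n\Big[u_k-\sum_{E_\nu\le L}a_{k,\nu}e^{E_\nu x}\Big]=o(e^{Lx})
\label{eq:asymp}
\end{align}
as $x\to-\infty$. Indeed, the term $(\mu,\nu)$ of Eq.~\eqref{eq:taylor} contributes $a_{k,\nu}e^{E_\nu x}$ to $u_k$ if $\nu-\mu=k$, and zero otherwise. By Eqs.~\eqref{eq:flat} and~\eqref{eq:intertwine}, $F_d$ contributes $O(e^{[E_k+(d+1)\omega_{\min}]x/2})$ to $u_k^{(n)}$. Taking $d$ large proves the claim.

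\emph{Step 2: the phase average.} Let $h=u_0$ and $w_\nu=a_{0,\nu}=c_{\nu\nu}|\alpha^\nu|^2\ge0$. Let $L>0$ be one of the energies, and define
\begin{align}
R_L&=h-\sum_{E_\nu\le L}w_\nu e^{E_\nu x},\\
p_L(y)&=\prod_{E_\nu\le L}(y-E_\nu).
\end{align}
The operator $p_L(\partial_x)$ annihilates the subtracted sum. Equations~\eqref{eq:pos} and~\eqref{eq:intertwine} then give
\begin{align}
p_L(\partial_x)^2R_L=\mathcal A_0\big[p_L(\bar X)p_L(X)F\big]\ge0
\label{eq:square}
\end{align}
on $\mathbb R$.

We remove the linear factors one at a time. Suppose that a real function $g$ satisfies $(\partial_x-E)g\ge0$ on $\mathbb R$ with $E\le L$, and that $g=o(e^{Lx})$ at $-\infty$. Then $e^{-Ex}g$ is nondecreasing and tends to zero at $-\infty$, so $g\ge0$. By Eq.~\eqref{eq:asymp}, the decay condition holds whenever $g$ is a polynomial in $\partial_x$ applied to $R_L$. Removing the factors in Eq.~\eqref{eq:square}, with one copy of $\partial_x-L$ last, we obtain $R_L'-LR_L\ge0$ and then $R_L\ge0$. Also $R_L'\le h'$, because $w_\nu E_\nu\ge0$. Thus
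\begin{align}
0\le R_L(x)\le\frac{h'(x)}{L}.
\end{align}
Letting $L\to\infty$ along the energies yields
\begin{align}
h(x)=\sum_\nu w_\nu e^{E_\nu x}\qquad(x\in\mathbb R).
\label{eq:h}
\end{align}
Since $w_\nu\geq0$, the series converges locally uniformly for complex $x$, and it can be differentiated term by term.

\emph{Step 3: the other components.} We have $p(\partial_x)u_k=\mathcal A_k[p(X)F]$. Applying Eq.~\eqref{eq:cs}, then the Cauchy--Schwarz inequality in $\theta$, and then Eqs.~\eqref{eq:intertwine} and~\eqref{eq:h}, we find
\begin{align}
|p(\partial_x)u_k|^2\le e^{E_kx}h(x)\sum_\nu|p(E_\nu)|^2w_\nu e^{E_\nu x}.
\label{eq:dominate}
\end{align}
Take $p(y)=y^n$, and use $E^n\le n!\,\sigma^{-n}e^{\sigma E}$ for $E\geq0$ and $\sigma>0$. This gives
\begin{align}
|u_k^{(n)}(x)|\le\frac{n!}{\sigma^n}\sqrt{e^{E_kx}h(x)h(x+2\sigma)}.
\end{align}
As $\sigma$ is arbitrary, Taylor's formula with remainder shows that the Taylor series of $u_k$ at $0$ converges to $u_k$ on all of $\mathbb R$.

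At $x=0$, Eq.~\eqref{eq:dominate} says that
\begin{align}
\big(p(E_\nu)\sqrt{w_\nu}\big)_\nu\longmapsto[p(\partial_x)u_k](0)
\end{align}
is a well-defined bounded linear functional on a subspace of $\ell^2(\mathbb N^m)$. By the Riesz representation theorem, there is $b\in\ell^2(\mathbb N^m)$ with $u_k^{(n)}(0)=\sum_\nu b_\nu\sqrt{w_\nu}E_\nu^n$ for all $n$. Moreover,
\begin{align}
\sum_\nu|b_\nu|\sqrt{w_\nu}\,e^{E_\nu|x|}\le\lVert b\rVert_2\sqrt{h(2|x|)}<\infty.
\end{align}
We may therefore exchange the sums in the Taylor series, and obtain $u_k(x)=\sum_\nu b_\nu\sqrt{w_\nu}e^{E_\nu x}$. By dominated convergence, the terms with $E_\nu>L$ sum to $o(e^{Lx})$ at $-\infty$. The energies are distinct, so comparison with Eq.~\eqref{eq:asymp} forces $b_\nu\sqrt{w_\nu}=a_{k,\nu}$. In particular,
\begin{align}
u_k(0)=\sum_{\nu-\mu=k}c_{\mu\nu}\,\alpha^{*\mu}\alpha^\nu.
\label{eq:uk}
\end{align}

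\emph{Step 4: summation.} Equation~\eqref{eq:h} with $\alpha=(R,\dots,R)$ and $x=0$ gives $c_{\nu\nu}\le C_RR^{-2|\nu|}$ for every $R>0$, with $C_R$ finite. Since $|c_{\mu\nu}|^2\le c_{\mu\mu}c_{\nu\nu}$, the series~\eqref{eq:series} converges absolutely and locally uniformly. By Eq.~\eqref{eq:uk}, its sum and $F$, evaluated at $\alpha(0,\theta)$, are continuous functions of $\theta$ with the same Fourier coefficients. Hence they agree at $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Q=Q_{\hat\rho}$. Then $F$ is the squared norm of the entire vector function $\hat\rho^{1/2}\lVert\alpha\rangle$, so it is real-analytic. The coherent states resolve the identity, which gives (ii). The matrix $T_n$ is the Gram matrix of the vectors $\hat\rho^{1/2}\hat H^j\lVert\alpha\rangle$, $0\le j<n$. This gives (iii), and shows that $\mathcal K_{r+1}\equiv0$ if $\operatorname{rank}\hat\rho\le r$.

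Conversely, assume (i)--(iii). Lemma~\ref{lem:leading}, applied to the functions~\eqref{eq:orbit}, gives $T_n\succeq0$ everywhere for all $n$. By Lemma~\ref{lem:limit}, the matrix $\rho_{\mu\nu}=\sqrt{\mu!\nu!}\,c_{\mu\nu}$ is positive semidefinite. By Lemma~\ref{lem:analytic}, Eq.~\eqref{eq:series} holds. As in Ref.~\cite{VHC}, we average over the phases and apply Tonelli's theorem:
\begin{align}
1=\sum_\nu c_{\nu\nu}\int\mathrm d\alpha\,e^{-|\alpha|^2}|\alpha^\nu|^2=\sum_\nu\rho_{\nu\nu}.
\end{align}
It follows that $\sum_{\mu,\nu}|\rho_{\mu\nu}|^2\le1$. The matrix thus defines a bounded positive operator $\hat\rho$ of unit trace, and Eq.~\eqref{eq:series} says that $Q=Q_{\hat\rho}$.

Finally, assume (i), (ii), $\mathcal K_1,\dots,\mathcal K_r\ge0$, and $\mathcal K_{r+1}\equiv0$. Lemma~\ref{lem:leading} with $N=r+1$ shows that every $T_n$ is positive semidefinite of rank at most $r$. Hence (iii) holds and $Q=Q_{\hat\rho}$. By Lemma~\ref{lem:limit}, every finite block of $\hat\rho$ has rank at most $r$, and so does $\hat\rho$.
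\end{proof}

\section{Sharpness of the hypotheses}
\label{app:sharp}

This appendix proves Theorem~\ref{th:sharp}. All the examples rely on one observation. If $F\ge0$ and $XF=\bar XF=\kappa F$ for a real constant $\kappa$, then $T_n=[\kappa^{i+j}F]$. Hence $\mathcal K_1\ge0$ and $\mathcal K_n\equiv0$ for $n\ge2$.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) Take $Q_s$ from Eq.~\eqref{eq:Qs}, with $s=N-\frac12$, $N\ge2$, and $2N-2\ge k$. It is normalized. The function $F\propto|\alpha_1|^{2N-1}$ is of class $C^{2N-2}$ and satisfies $XF=\bar XF=s\omega_1F$, so the fields can be applied any number of times. But $Q_s$ is not smooth, and hence is not the Husimi function of a state.

(b) The minors are invariant under $\omega\mapsto-\omega$, so sufficiency is Theorem~\ref{th:main}. If neither $\omega$ nor $-\omega$ is admissible, then one of the following cases occurs, after relabeling the modes. In each, $e^{-|\alpha|^2}F$ is integrable and nonzero, and we rescale $F$ to normalize it.

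Suppose that the frequencies are rationally dependent, which includes the case of a zero frequency. Then $E_\mu=E_\nu$ for some $\mu\neq\nu$. The function $F=(|\alpha^\mu|^2-|\alpha^\nu|^2)^2$ satisfies $XF=\bar XF=2E_\mu F$. Its coefficient $c_{\mu+\nu,\mu+\nu}=-2$ is negative, which is impossible for a state.

Suppose that $\omega_1>0>\omega_2$. Following Ref.~\cite[Sec.~7]{KPS}, we use the function $I=|\alpha_1|^{-\omega_2}|\alpha_2|^{\omega_1}$, which is constant on orbits. Let $F=\eta(I)$, where $\eta\ge0$ is smooth, nonzero, and compactly supported in $(0,\infty)$. Then $F$ is smooth and $XF=\bar XF=0$. It vanishes near the origin but not identically, so it is not real-analytic and does not come from a state.
\end{proof}

\section{Upper bound on the truncation error}
\label{app:upper}

This appendix proves the upper bound in Theorem~\ref{th:rate}. The integral~\eqref{eq:glue} is a sum of convolutions of functions with operators, in the sense of Werner~\cite{Werner}. We use the characteristic function $\chi_{\hat A}(\beta)=\operatorname{Tr}[\hat A\hat D(\beta)]$ and, for finite-rank operators, the Parseval identity~\cite{CG1}
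\begin{align}
\operatorname{Tr}[\hat A^\dagger\hat C]=\int\mathrm d\beta\,\chi_{\hat A}(\beta)^*\chi_{\hat C}(\beta).
\label{eq:parseval}
\end{align}
Set $\lambda_\mu=\max(N-|\mu|,0)$, $Z=\sum_\mu\lambda_\mu^2$, and
\begin{align}
\phi_N(\beta)\coloneqq|\chi_{\hat\Lambda}(\beta)|^2/Z.
\end{align}
By Eq.~\eqref{eq:parseval}, $\phi_N$ is a probability density. It depends only on $|\beta|$, because $\hat\Lambda$ commutes with all passive linear unitaries.

\begin{lemma}[Gluing the local Fock matrices]
\label{lem:glue}
If $Q\in\mathcal C_N$, then $\int B_{\mu\mu}\,\mathrm d\alpha=1$ for $|\mu|<N$. Moreover, Eq.~\eqref{eq:glue} defines a density operator with $Q_{\hat\rho_N}=Q*\phi_N$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:B}, $B_{\mu\nu}=P_{\mu\nu}Q$, where $P_{\mu\nu}$ is a differential operator with constant coefficients and zeroth-order term $\delta_{\mu\nu}$. The function $Q=B_{00}$ is nonnegative and integrable. Let $0\le\eta\le1$ be smooth, compactly supported, and equal to $1$ near the origin. Integration by parts gives
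\begin{align}
\int\mathrm d\alpha\,\eta(\alpha/R)B_{\mu\mu}(\alpha)\longrightarrow1\qquad(R\to\infty),
\end{align}
because the derivatives of the cutoff are uniformly $O(1/R)$. Since $B_{\mu\mu}\ge0$, Fatou's lemma shows that it is integrable, and dominated convergence shows that its integral is $1$. The other entries of $B_N$ are integrable because $2|B_{\mu\nu}|\le B_{\mu\mu}+B_{\nu\nu}$.

The integrand of Eq.~\eqref{eq:glue} is positive and continuous in trace norm, with trace $\sum_\mu\lambda_\mu^2B_{\mu\mu}$. The integral therefore converges in trace norm, and $\hat\rho_N$ is a density operator. With $q_{\mu\nu}(z)=\langle z|\mu\rangle\langle\nu|z\rangle$, its Husimi function is
\begin{align}
Q_{\hat\rho_N}=\frac1Z\sum_{|\mu|,|\nu|<N}\lambda_\mu\lambda_\nu\,B_{\mu\nu}*q_{\mu\nu}.
\label{eq:Qglue}
\end{align}

Let $e_\xi(\alpha)=e^{\xi\cdot\alpha^*-\xi^*\cdot\alpha}$, and define the Fourier transform $\widetilde f(\xi)=\int fe_{-\xi}\,\mathrm d\alpha$. The plane wave $e_\xi$ is the Husimi function of $e^{|\xi|^2/2}\hat D(\xi)$. The Fourier multiplier $(P_{\mu\nu}e_\xi)(0)$ of $P_{\mu\nu}$ is thus a Fock matrix entry of that operator, so
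\begin{align}
\widetilde B_{\mu\nu}(\xi)=e^{|\xi|^2/2}\bra\mu\hat D(\xi)\ket\nu\,\widetilde Q(\xi).
\end{align}
The antinormally ordered form of $\hat D^\dagger(\xi)$ gives
\begin{align}
\widetilde q_{\mu\nu}(\xi)=e^{-|\xi|^2/2}\bra\nu\hat D^\dagger(\xi)\ket\mu.
\end{align}
Substituting into Eq.~\eqref{eq:Qglue}, we obtain
\begin{align}
\widetilde Q_{\hat\rho_N}(\xi)=\frac1Z\operatorname{Tr}\!\big[\hat\Lambda\hat D(\xi)\hat\Lambda\hat D^\dagger(\xi)\big]\,\widetilde Q(\xi).
\end{align}
The characteristic function of $\hat D(\xi)\hat\Lambda\hat D^\dagger(\xi)$ is $e_{-\xi}\chi_{\hat\Lambda}$. By Eq.~\eqref{eq:parseval}, the factor multiplying $\widetilde Q$ equals $\widetilde\phi_N$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:rate}]
For $N=1$ the bound equals $m\ge1$ and is trivial. Let $N\ge2$ and $Q\in\mathcal C_N$.

We first compute the second moment of $\phi_N$. The relation $[\hat a_j,\hat D(\beta)]=\beta_j\hat D(\beta)$ gives $\chi_{[\hat\Lambda,\hat a_j]}=\beta_j\chi_{\hat\Lambda}$. The commutator $[\hat\Lambda,\hat a_j]$ acts as $\hat a_j$ on $\ket\mu$ if $|\mu|\le N$, and as zero otherwise. Equation~\eqref{eq:parseval} therefore gives
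\begin{align}
Z\int\mathrm d\beta\,|\beta|^2\phi_N(\beta)=\sum_{|\mu|\le N}|\mu|=m\binom{N+m}{m+1}.
\end{align}
Here the sum is the coefficient of $y^N$ in $my/(1-y)^{m+2}$. Similarly, $Z$ is the coefficient of $y^N$ in $y(1+y)/(1-y)^{m+3}$, so
\begin{align}
Z&=\binom{N+m+1}{m+2}+\binom{N+m}{m+2}\nonumber\\
&=\frac{2N+m}{m+2}\binom{N+m}{m+1}.
\end{align}
The second moment is thus $m(m+2)/(2N+m)$.

Next, let $\nabla^2=4\sum_j\partial_{\alpha_j}\partial_{\alpha_j^*}$ be the Euclidean Laplacian on $\mathbb C^m=\mathbb R^{2m}$. If $\mu$ is the $j$th unit vector, Eq.~\eqref{eq:B} gives $\partial_{\alpha_j}\partial_{\alpha_j^*}Q=B_{\mu\mu}-Q$. By Lemma~\ref{lem:glue}, this is a difference of two probability densities. Hence $\lVert\nabla^2Q\rVert_1\le8m$.

Let $\mathsf S_tf$ and $\mathsf A_tf$ be the averages of $f$ over the sphere and the ball of radius $t$ around a given point. The divergence theorem gives
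\begin{align}
\partial_t\,\mathsf S_tQ=\frac t{2m}\,\mathsf A_t\nabla^2Q.
\end{align}
Averaging does not increase the $L^1$ norm, so $\lVert\mathsf S_tQ-Q\rVert_1\le2t^2$. Since $\phi_N$ is radial, $Q*\phi_N=\int\mathrm d\beta\,\phi_N(\beta)\,\mathsf S_{|\beta|}Q$. We conclude that
\begin{align}
\tfrac12\lVert Q_{\hat\rho_N}-Q\rVert_1
&\le\int\mathrm d\beta\,|\beta|^2\phi_N(\beta)\nonumber\\
&=\frac{m(m+2)}{2N+m},
\end{align}
as claimed.
\end{proof}

\section{Lower bound on the truncation error}
\label{app:lower}

This appendix completes the proof of Theorem~\ref{th:rate}. We approximate $Q_s$, $s=N-\frac12$, by members of $\mathcal C_N$, and then separate it from all states with one bounded test function.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:rate}]
The block $B_N$ involves derivatives of order at most $2N-2$. For $Q_s$, these derivatives are continuous and bounded. If $\alpha_1\ne0$, then near $z=0$
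\begin{align}
e^{|z|^2}Q_s(\alpha+z)=\frac{e^{-|\alpha|^2}}{\Gamma(s+1)}\left|(\alpha_1+z_1)^se^{-\alpha^*\cdot z}\right|^2
\end{align}
for any local branch of the power. This is the squared modulus of a holomorphic function, so $B_N(\alpha)$ is positive semidefinite of rank one. By continuity, $B_N\succeq0$ everywhere.

Convolving $Q_s$ with a Gaussian probability density convolves $B_N$ with the same density. The result therefore belongs to $\mathcal C_N$. It also extends to an entire function of $(\alpha^*,\alpha)$, as does the Gaussian convolution of any bounded function. As the Gaussian narrows, these functions converge to $Q_s$ in $L^1$. It thus suffices to bound $\frac12\lVert Q_s-Q_{\hat\rho}\rVert_1$ from below, uniformly in $\hat\rho$.

Consider the test function
\begin{align}
g(\alpha)=\left(\frac{e|\alpha_1|^2}{N}\right)^{N}e^{-|\alpha_1|^2},
\end{align}
which takes values in $[0,1]$. For real $x\ge0$,
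\begin{align}
\gamma(x)\coloneqq\int gQ_x\,\mathrm d\alpha
=\frac{(e/N)^N}{2^{N+x+1}}\prod_{j=1}^N(x+j).
\end{align}
We have $\gamma(n+1)/\gamma(n)=(N+n+1)/(2n+2)$. Hence the largest value of $\gamma$ on the nonnegative integers is $\gamma(N-1)=\gamma(N)$. Since $g$ depends only on $|\alpha_1|$, every state satisfies
\begin{align}
\int gQ_{\hat\rho}\,\mathrm d\alpha=\sum_\mu\bra\mu\hat\rho\ket\mu\,\gamma(\mu_1)\le\gamma(N).
\end{align}

On the interval $[N-1,N]$,
\begin{align}
-(\ln\gamma)''(x)=\sum_{j=1}^N\frac1{(x+j)^2}\ge\frac1{4N}.
\end{align}
The endpoint values are equal, so at the midpoint $\ln\gamma(s)-\ln\gamma(N)\ge\frac18\cdot\frac1{4N}$. Stirling's bounds $1\le n!/[\sqrt{2\pi n}(n/e)^n]\le e^{1/(12n)}$ give
\begin{align}
\gamma(N)=\frac{(e/N)^N(2N)!}{2^{2N+1}N!}\ge\frac{e^{-1/12}}{\sqrt2}>\frac{16}{25}.
\end{align}
Finally, $Q_s$ and $Q_{\hat\rho}$ are probability densities and $0\le g\le1$. Therefore
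\begin{align}
\tfrac12\lVert Q_s-Q_{\hat\rho}\rVert_1
&\ge\gamma(s)-\gamma(N)\nonumber\\
&\ge\frac{\gamma(N)}{32N}>\frac1{50N}
\end{align}
for every state $\hat\rho$.
\end{proof}

\end{document}
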